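# A short proof of Grivaux's universality criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grivaux gave a criterion for a bounded linear operator to model every ergodic system by an invariant measure of full support. We give a short proof that covers invertible and non-invertible systems together. One perturbation makes an equivariant map injective, another makes it charge a given open set, and Baire's theorem finishes the argument. The proof also shows that one of the three hypotheses of the criterion is unnecessary.

## 1. Introduction

Let $A$ be a bounded operator on a real or complex separable Banach space $Z\neq\{0\}$. A *system* $(X,\mu,T)$ is a measure-preserving transformation of a non-atomic standard probability space. It is *aperiodic* if its periodic points form a null set. Every ergodic system is aperiodic.

We say that $A$ *models* the system if there is an $A$-invariant Borel probability measure $\nu$ on $Z$, with full support, such that $(Z,\nu,A)$ is isomorphic to $(X,\mu,T)$.

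### Previous results

Glasner and Weiss [GW] constructed a Hilbert space operator that models every invertible ergodic system. Grivaux then proved the following general criterion.

**Theorem A** ([G, Theorems 1.3 and 1.4]). *Suppose that vectors $z_n\in Z$, $n\in\mathbb Z$, satisfy $Az_n=z_{n+1}$ and that*

* *(a) the $z_n$ span a dense subspace of $Z$;*
* *(b) for some finite $F\subset\mathbb Z$, the span of $\{z_n:n\notin F\}$ is not dense;*
* *(c) the series $\sum_n z_n$ converges unconditionally.*

*Then $A$ models every invertible ergodic system. If moreover $z_r=0$ for some $r$, then $A$ models every ergodic system.*

The only proof of Theorem A known to me is Grivaux's, which extends the method of [GW]. It is an induction with eleven steps at each stage, maintaining fifteen conditions and five sequences of parameters. A further argument shows that the limit map is an isomorphism. Hypothesis (b) supplies the functional from which the system is recovered. The non-invertible case and the versions with several orbits [G, Theorems 2.5 and 2.6] require modifications of the induction, which are sketched there.

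Recently Zhao [Z] answered a number of the questions posed at the end of [G]. His results include universal operators that lie outside the scope of Theorem A.

### What is new

A *chain* is a sequence $(u_k)_{k\in\mathbb Z}$ in $Z$ such that $Au_k=u_{k-1}$ for all $k$ and $\sum_k u_k$ converges unconditionally. It is *one-sided* if $u_k=0$ for all $k<0$.

**Theorem B.**

1. *If the terms of all chains span a dense subspace of $Z$, then $A$ models every invertible aperiodic system.*
2. *If the terms of all one-sided chains span a dense subspace of $Z$, then $A$ models every aperiodic system.*

*In both cases $\nu$ can be chosen with $\int\|z\|^2\,d\nu(z)<\infty$.*

Theorem A follows by taking $u_k=z_{-k}$ for its first assertion and $u_k=z_{r-k}$ for its second. The versions with several orbits follow in the same way. Hypothesis (b) is not used.

The contributions of this note are the short proof and the removal of (b). The proof has no inductive construction, and it uses neither Rokhlin's lemma nor a generator theorem.

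The idea is to perturb an equivariant map $X\to Z$ by adding a copy of a chain each time the orbit visits a sparse set $E$. However large the chain is, this perturbation is small in $L^2$ once $E$ is sparse enough. A suitable chain pushes the map into any given open set. A large chain makes the visits to $E$ recognizable, and a Neumann series then lets us write the point $x\in E$ into one coordinate of its image. This gives exact injectivity at once.

The formula (1) below, and the idea of reaching an open set by a rare modification, come from [GW] and [G]. Marker sets are a standard coding device. The use of Baire category for embedding theorems in ergodic theory goes back to Burton and Rothstein; see [BKS].

Besides elementary measure theory and Poincaré recurrence, we use Baire's theorem and the Lusin–Souslin theorem [K, §15.A]: *an injective Borel map between standard Borel spaces has Borel image and Borel inverse.*

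## 2. Proof of Theorem B

We treat the two cases together. In case 1 put $I=\mathbb Z$. In case 2 put $I=\{0,1,2,\dots\}$, and let "chain" mean "one-sided chain".

Linear combinations of chains are chains, and so is the delay $(u_{k-1})_k$ of a chain $(u_k)_k$. By delaying, finitely many terms of chains can be moved to a common index $j\ge0$. The hypothesis therefore says that *the vectors $u_j$, where $(u_k)$ is a chain and $j\ge 0$, are dense in $Z$.*

Fix an aperiodic system, invertible in case 1. We may assume that $X$ is a Borel subset of $[0,1)$ and that $T:X\to X$ is Borel, and bijective in case 1.

Let $\mathcal E_0$ be the vector space of bounded Borel maps $\Phi:X\to Z$ with $\Phi\circ T=A\circ\Phi$. Let $\mathcal E$ be its closure in $L^2(\mu;Z)$. Then $\mathcal E$ is a Banach space, and its elements satisfy $\Phi\circ T=A\circ\Phi$ almost everywhere. We will show that a generic $\Phi\in\mathcal E$ gives the required isomorphism. We write $\|\cdot\|_\infty$ for the supremum norm.

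### 2.1. Sparse sets

Call a Borel set $E\subset X$ *$N$-sparse* if $E\cap T^{-k}E=\varnothing$ for $1\le k\le 2N$. In that case $\mu(E)\le 1/(2N+1)$, and each $T^{-n}E$ is also $N$-sparse.

**Lemma 1.** *For every $N$ there is an $N$-sparse set that almost every forward orbit visits infinitely often.*

*Proof.* List as $B_1,B_2,\dots$ the sets $(X\cap J)\setminus\bigcup_{k=1}^{2N}T^{-k}J$, where $J$ is an interval with rational endpoints. They are $N$-sparse and cover the non-periodic points. By Poincaré recurrence, for almost every $x$ there is a least $n=n(x)$ such that the forward orbit of $x$ visits $B_n$ infinitely often. Since $n(Tx)=n(x)$, the set $\{x: n(x)\text{ exists and }x\in B_{n(x)}\}$ has the required properties. ∎

Let $(u_k)$ be a chain. By the bounded multiplier property of unconditionally convergent series,
$$\tau_N:=\sup\Big\{\Big\|\sum_{|k|>N}a_ku_k\Big\| : |a_k|\le1\Big\}\longrightarrow0 .$$
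(For finite $P$, convexity gives $\|\sum_{k\in P}a_ku_k\|\le4\max_{Q\subset P}\|\sum_{k\in Q}u_k\|$; now apply the Cauchy criterion.) For a bounded Borel scalar function $f$ on $X$, put
$$Sf(x)=\sum_{k\in I}f(T^kx)\,u_k. \tag{1}$$
The linear map $S$ is bounded for the supremum norms. We have $Sf\in\mathcal E_0$, because $Au_k=u_{k-1}$ and, in case 2, $u_{-1}=0$.

Suppose that $f$ vanishes off an $N$-sparse set $E$. For each $x$, at most one $k\in I$ with $|k|\le N$ satisfies $T^kx\in E$. Hence
$$Sf(x)\ \text{ is within }\ \tau_N\|f\|_\infty\ \text{ of }\ \begin{cases} f(T^kx)\,u_k&\text{if there is such a }k,\\ 0&\text{otherwise.}\end{cases} \tag{2}$$
Moreover, $\|S1_E\|_2\le(2N+1)^{-1/2}\sum_{|k|\le m}\|u_k\|+\tau_m$ for every $m$. Therefore
$$\|S1_E\|_2\to0\quad\text{as }N\to\infty,\text{ uniformly over $N$-sparse sets }E. \tag{3}$$

### 2.2. Full support

**Lemma 2.** *For every non-empty open $U\subset Z$, the set $G_U=\{\Phi\in\mathcal E:\mu(\Phi^{-1}U)>0\}$ is open and dense in $\mathcal E$.*

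*Proof.* The complement of $G_U$ is closed, because $Z\setminus U$ is closed and $L^2$-convergent sequences have almost everywhere convergent subsequences.

Let $\Phi\in\mathcal E$, and let $U$ contain the ball with centre $v$ and radius $2r$. Take $w$ in the support of $\Phi_*\mu$. Choose a chain and $j\ge0$ with $\|w+u_j-v\|<r$. Then
$$B=\{x:\|\Phi(x)+u_j-v\|<r\}$$
has positive measure.

Let $N\ge j$ satisfy $\tau_N<r$, and take $E$ from Lemma 1. After replacing $E$ by some $T^{-n}E$, we have $\mu(B\cap T^{-j}E)>0$. By (2), the map $\Phi+S1_E$ sends $B\cap T^{-j}E$ into $U$, so it lies in $G_U$. By (3), it tends to $\Phi$ as $N\to\infty$. ∎

### 2.3. Injectivity

We use the following rounding trick: *every bounded Borel scalar function $g$ on a Borel subset of $[0,1)$ is a uniform limit of injective ones.* Indeed, with $\{\cdot\}$ denoting the fractional part, the function
$$g_n(x)=g(x)+\frac{x-\{n\operatorname{Re}g(x)\}}{n}$$
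satisfies $|g_n-g|\le1/n$ and $\{n\operatorname{Re}g_n(x)\}=x$.

**Lemma 3.** *The maps in $\mathcal E_0$ that are injective on a Borel set of full measure are dense in $\mathcal E$.*

*Proof.* Take a non-zero chain and reindex it so that $u_0\ne0$. In case 2, do this by giving the first non-zero term the index $0$. Choose $\ell\in Z^*$ with $\ell(u_0)=1$.

The set $\{0\}\cup\{u_k:k\ne0\}$ is compact, since $u_k\to0$ as $|k|\to\infty$. It does not contain $u_0$: if $u_k=u_0$ with $k\neq0$, then $A^{|k|}u_0=u_0$, whereas $A^nu_0=u_{-n}\to0$. Let $d>0$ be its distance from $u_0$.

Fix $\Phi\in\mathcal E_0$ and $\varepsilon>0$. By rounding, choose $f$ such that
$$\ell\circ\Phi+f\ \text{ is injective} \tag{4}$$
and $\|Sf\|_\infty<\varepsilon$. Put $\Phi_1=\Phi+Sf$. (This preliminary change is needed only in case 2.)

*Marking $E$.* Fix $M$ with $Md>2\|\Phi_1\|_\infty$. Take $E$ from Lemma 1, with $N$ so large that
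$$\delta:=M(d-2\tau_N)-2\|\Phi_1\|_\infty>0,\qquad \|\ell\|\tau_N<1,\qquad M\|S1_E\|_2<\varepsilon .$$
Put $\Phi_2=\Phi_1+MS1_E$. If $x\in E$ and $y\notin E$, then (2) gives $\|S1_E(x)-S1_E(y)\|\ge d-2\tau_N$. Hence
$$\|\Phi_2(x)-\Phi_2(y)\|\ge\delta\qquad(x\in E,\ y\notin E). \tag{5}$$

*Writing on $E$.* Consider the Banach space of bounded Borel functions on $E$, extended by zero to $X$. On it define the operator
$$Lh=(\ell\circ Sh)|_E .$$
By (2) with $k=0$, we have $\|L-\mathrm{Id}\|\le\|\ell\|\tau_N<1$. So $L$ has a bounded inverse. By rounding, there are therefore arbitrarily small $h$ for which $(\ell\circ\Phi_2)|_E+Lh$ is injective. Choose one with $\|Sh\|_\infty<\min(\varepsilon,\delta/2)$, and put
$$\Psi=\Phi_2+Sh=\Phi+S(f+M1_E+h).$$
Then $\Psi\in\mathcal E_0$ and $\|\Psi-\Phi\|_2<3\varepsilon$. The map $\Psi$ is injective on $E$, and by (5) the sets $\Psi(E)$ and $\Psi(X\setminus E)$ are disjoint. Thus
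$$\Psi(x)=\Psi(y)\ \text{ and }\ x\in E\quad\Longrightarrow\quad x=y. \tag{6}$$

*Reading.* Let $x$ be a point with $T^nx\in E$ for some $n\ge0$; almost every point qualifies. Suppose that $\Psi(x)=\Psi(y)$. By equivariance, $\Psi(T^kx)=\Psi(T^ky)$ for all $k\ge0$. So (6) gives $T^nx=T^ny$. In case 1 it follows that $x=y$.

In case 2 we go back one step at a time. It suffices to show that $\Psi(p)=\Psi(q)$ and $Tp=Tq$ imply $p=q$. If $p$ or $q$ lies in $E$, this is (6). Otherwise $M1_E+h$ vanishes at both points. The terms of (1) with $k\ge1$ agree at $p$ and $q$, so
$$0=\Psi(p)-\Psi(q)=\Phi(p)-\Phi(q)+\big(f(p)-f(q)\big)u_0 .$$
Applying $\ell$ and using (4), we get $p=q$. ∎

### 2.4. Conclusion

Let $V_n$ be the set of $\Phi\in\mathcal E$ for which some Lipschitz function $\varphi:Z\to[0,1]$ satisfies
$$\int_X|\varphi(\Phi(x))-x|\,d\mu(x)<2^{-n}.$$
This set is open. It contains every map $\Psi$ provided by Lemma 3. Indeed, by Lusin–Souslin there is a Borel $\psi:Z\to[0,1]$ with $\psi(\Psi(x))=x$ almost everywhere, and $\psi$ can be approximated in $L^1(\Psi_*\mu)$ by Lipschitz functions with values in $[0,1]$. So $V_n$ is dense.

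By Baire's theorem and Lemma 2, some $\Phi\in\mathcal E$ lies in every $V_n$ and in $G_U$ for every $U$ in a countable base of non-empty open sets of $Z$. The measure $\nu=\Phi_*\mu$ is $A$-invariant, has full support, and has a finite second moment.

Let $\varphi_n$ witness that $\Phi\in V_n$. The errors are summable, so there is a Borel set $X_1$ of full measure on which $\varphi_n(\Phi(x))\to x$ and $\Phi(Tx)=A\Phi(x)$. The set $X_0=\bigcap_{k\in I}T^{-k}X_1$ has full measure and satisfies $TX_0\subset X_0$. On $X_0$ the map $\Phi$ is injective and equivariant. By Lusin–Souslin, it is a Borel isomorphism of $X_0$ onto a Borel set of full $\nu$-measure. Hence it is an isomorphism between $(X,\mu,T)$ and $(Z,\nu,A)$. This proves Theorem B. ∎

## 3. Complements

**All moments.** As in [G, Remark 2.2], one can arrange that $\nu$ has moments of all orders. Replace the $L^2$ norm by $\sum_{p\ge1}2^{-p}\|\cdot\|_{L^p}$, on the space of maps for which this is finite. This norm is complete and invariant under composition with $T$. It lies between $\frac12\|\cdot\|_{L^1}$ and $\|\cdot\|_\infty$, and its value at $1_E$ tends to $0$ with $\mu(E)$. The proof used no other properties of the norm.

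**The Frequent Hypercyclicity Criterion.** This criterion [BG] asks for a dense set $Z_0\subset Z$ and a map $R:Z_0\to Z_0$ such that, for every $z\in Z_0$, we have $ARz=z$ and both $\sum_n A^nz$ and $\sum_n R^nz$ converge unconditionally. Murillo-Arcila and Peris [MP] showed that it yields a mixing invariant measure of full support. Setting $u_k=R^kz$ and $u_{-k}=A^kz$ for $k\ge0$ defines a chain through $z$. So Theorem B gives the following.

**Corollary.** *An operator on a non-zero separable Banach space that satisfies the Frequent Hypercyclicity Criterion models every invertible aperiodic system.*

**Hypothesis (b) was a real restriction.** Let $A=\mathrm{Id}+B$, where $B$ is the backward shift on complex $\ell^2(\mathbb N)$. Its eigenvalues are the $\lambda$ with $|\lambda-1|<1$, with eigenvectors $e(\lambda)=((\lambda-1)^m)_{m\ge0}$. Let $\chi\ne0$ be a smooth function on the unit circle $\mathbb T$, compactly supported in the arc $|\lambda-1|<1$. Following the usual eigenvector construction (compare [G, Section 4]), put
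$$z_n=\int_{\mathbb T}\lambda^n\chi(\lambda)e(\lambda)\,|d\lambda| .$$
Then $Az_n=z_{n+1}$ and $\|z_n\|=O(n^{-2})$, so (c) holds. If a functional $\ell$ annihilates every $z_n$, then the holomorphic function $\ell(e(\lambda))$ vanishes on an arc, and so $\ell=0$. Thus (a) holds, and $A$ models every invertible aperiodic system by Theorem B.

On the other hand, (a)–(c) force all but finitely many points of $\mathbb T$ to be eigenvalues [G, Section 5]. Indeed, the functional supplied by (b) maps the eigenvector field $\sum_n\lambda^{-n}z_n$ to a non-zero trigonometric polynomial. So no choice of $(z_n)$ brings this operator under Theorem A.
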